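# Homotopically trivializing the rotations in the framed little balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drummond-Cole proved that trivializing the circle in the framed little disks produces the Deligne–Mumford–Knudsen operad. We carry out the trivialization at the level of spaces in every dimension, for every compact Lie group of rotations, and with or without a unit. We determine when the answer is the expected compactification, compute its Betti numbers for connected groups, and split the unital answer stably. The space of units turns out to be larger than the predicted $BS^1$.

## 1. Introduction

Configurations of balls in a Euclidean space parameterize operations, and the rotations of a single ball act as unary operations. One can ask what structure appears when the action of these rotations is homotopically trivialized. In the plane, Drummond-Cole [DC], following a suggestion of Kontsevich, showed that the answer is the operad of the spaces $\overline{\mathcal M}_{0,k+1}$. He raised three possible extensions: higher genus, higher dimension, and the presence of a unit. This paper settles the last two.

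Let $G$ be a compact Lie group and $V$ an orthogonal representation of dimension $n\ge1$. Let $D_V$ be the little balls operad of $V$ without a nullary operation, and $D_V^+$ the version with one. The framed little $n$-balls are $D_V\rtimes G$ for $G=SO(V)$.

Write $C(S)$ for the space of embeddings of a finite set $S$ in $V$, modulo translation and positive dilation. Section 3 defines two operads of stable trees, in which composition is grafting. In the compact operad $\overline{\mathcal M}_{V,G}$, a vertex $v$ is decorated by a point of $C(\mathrm{in}(v))/G$. In $\mathfrak M=\mathfrak M_{V,G}$, it is decorated by a point of $EG\times_GC(\mathrm{in}(v))$.

**Theorem 1.1.** *Let $I$ be the trivial operad.*

1. *The operad $\mathfrak M_{V,G}$ is a model of the homotopy pushout of topological operads*
$$I\longleftarrow G\longrightarrow D_V\rtimes G.$$
2. *The projection $\mathfrak M_{V,G}\to\overline{\mathcal M}_{V,G}$ is a weak equivalence if and only if $G$ acts freely on the unit sphere of $V$.*

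**Corollary 1.2.** *For every $d\geq1$, the Chen–Gibney–Krashen operad of stable rooted trees of projective spaces $\mathbb{CP}^d$ is a model of the homotopy pushout of $I\leftarrow S^1\to D_{\mathbb C^d}\rtimes S^1$.*

The case $d=1$ is the main theorem of [DC]. For $SO(n)$ with $n\ge3$ the compact operad gives the wrong answer, but the right answer can still be computed. Unless otherwise stated, homology has rational coefficients.

**Theorem 1.3.** *Suppose that $G$ is connected and $n\ge2$. Let $\chi\in H^n(BG)$ be the Euler class of $V$, let $R=H^*(BG)/(\chi)$, and let $R_+$ be its positive-degree part. Put*
$$\mathcal H(k)=\begin{cases}H^*(\mathrm{Conf}_k(V))&\text{if }\chi=0,\\ H^*(\overline{\mathcal M}_{0,k+1})\text{ with degrees multiplied by }n/2&\text{if }\chi\ne0.\end{cases}$$
*For $|S|\ge2$ there is an isomorphism of graded vector spaces*
$$H^*(\mathfrak M(S))\cong\bigoplus_T R\otimes R_+^{\otimes \mathrm{edge}(T)}\otimes\bigotimes_{v\in\mathrm{vert}(T)}\mathcal H(|\mathrm{in}(v)|),$$
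*where $T$ runs over stable $S$-trees and $\mathrm{edge}(T)$ is the set of internal edges.*

For $SO(n)$ we have $R=\mathbb Q[p_1,\dots,p_{\lfloor(n-1)/2\rfloor}]$, and $\chi=0$ exactly when $n$ is odd. In odd dimensions, trivializing the rotations produces a deformation quantization.

**Theorem 1.4.** *Let $G=SO(V)$ and $n=2m+1\ge3$. An algebra over $H_*(\mathfrak M)$ is the same thing as a graded vector space $U$ with a degree zero product*
$$\star_\hbar:U\otimes U\to U[[p_1,\dots,p_{m-1},\hbar]]$$
*whose extension to power series is associative and which satisfies $a\star_\hbar b=(-1)^{|a||b|}\,b\star_{-\hbar}a$. Here $p_i$ and $\hbar$ have homological degrees $-4i$ and $-2m$.*

To accommodate a unit, we add to the trees an unordered set of extra marked points with weights in $[0,1]$. This gives an operad $\mathfrak U=\mathfrak U_{V,G}$.

**Theorem 1.5.** *For every $G$ and $V$, the operad $\mathfrak U$ is a model of the homotopy pushout of $I\leftarrow G\to D_V^+\rtimes G$. For all $k\geq0$ there is an equivalence of spectra*
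$$\Sigma^\infty_+\mathfrak U(k)\simeq\bigvee_{j\ge0}\Sigma^\infty\big(\mathfrak M(k+j)_+\wedge BG^{\wedge j}\big)_{h\Sigma_j},$$
*in which $\mathfrak M(0)$ is to be read as a point.*

For the framed little disks, [DC, §2] suggests that the space of units should be $BS^1$. This accounts only for the summands with $j\le1$. By Theorem 1.5 and Corollary 1.2, the Poincaré series of the space of units is
$$1+t^2+2t^4+3t^6+6t^8+\cdots.$$

The closest earlier result is due to Dotsenko, Hoefel, Shadrin and Solomadin [DHSS]. They prove Corollary 1.2 for chains over a field of characteristic zero, extending [KMS], and they present the homology operad in that case. Khoroshkin and Willwacher [KW1] identify the quotient for $G=\mathbb Z/2$ and $V=\mathbb R$ with the real locus of $\overline{\mathcal M}_{0,k+1}$, and give algebraic models for that group in higher dimensions.

The extension to higher genus was carried out by Oancea and Vaintrob [OV] for operads and by Deshmukh [De] for properads. We do not treat it here. Deshmukh admits disks as operations, but he pushes out along a larger diagram which prescribes how they interact with the trivialization. Theorem 1.5 shows that, already in genus zero, some such prescription is necessary to obtain the Deligne–Mumford–Knudsen spaces.

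## 2. Executive summary

The argument replaces the little balls by a cofibrant operad on which $G$ still acts, so that the pushout can be written down directly. Given an operad $P$ in $G$-spaces and a $G$-space $E$, Section 3 defines an operad $P_E$ generated by $E\times_GP$. Section 4 proves the following.

**Proposition 2.1.** *If $P$ is cofibrant as an operad, then $P_{EG}$ is a model of the homotopy pushout of $I\leftarrow G\to P\rtimes G$.*

No freeness of the $G$-action is needed, and nullary operations are allowed. Let $F$ be the Fulton–MacPherson operad of $V$, and let $WF^+$ be the Boardman–Vogt resolution of its unital version. Our three operads are
$$\overline{\mathcal M}_{V,G}=F_{\mathrm{pt}},\qquad \mathfrak M=F_{EG},\qquad\mathfrak U=(WF^+)_{EG}.$$
Section 5 compares the first two by filtering them by the number of vertices. Section 6 computes the spectral sequence of this filtration. Section 7 filters $\mathfrak U$ by the number of extra marked points and splits that filtration stably. Two short appendices fix conventions for model categories and trees.

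Several ingredients are borrowed. The cofibrancy of $F$ is due to Salvatore [Sa1, Sa2], and the relation between real and complex compactifications in the plane goes back to [GJ, KSV]. The spectral sequence generalizes those of [GJ] and [Ge]. When $\chi\ne0$, the operad $\mathcal L$ of Section 6 is a regraded gravity operad, as in [We, DHSS].

Localization to a maximal torus was applied to the framed little balls in [KW2]. The link between three-dimensional rotations and quantization is familiar from the $\Omega$-background [BBBDN]. Trees with corks appear in [MT]. The formula in Theorem 1.5 resembles both the Snaith splitting and the translation of cohomological field theories [Te].

One natural question remains. For $G=SO(n)$ with $n\geq4$ even, we obtain a model and its Betti numbers, but no presentation of the homology operad.

## 3. Variations on the Fulton–MacPherson operad

Spaces are compactly generated. We form quotients without imposing a separation axiom, so that they have the expected underlying sets. Finite products of quotient maps are quotient maps. Lemma 5.1 and Proposition 7.2 show that our three operads are weak Hausdorff, so their universal properties also hold among weak Hausdorff spaces. For $EG$ we take an infinite Stiefel manifold, which is a free $G$-CW complex.

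**Definition 3.1.** Write $\mathbb S(U)$ for the sphere of rays in a vector space $U$. For $|S|\ge2$, let $F(S)$ be the closure of $C(S)$ in
$$\prod_{K\subset S,\ |K|\ge2}\mathbb S(V^K/V).$$
Let $F(S)$ be a point if $|S|=1$ and empty if $S=\emptyset$. The collection $F^+$ is the same, except that $F^+(\emptyset)$ is a point.

**Fact 1** ([GJ, Sa1, Sa2]; see also [CS, §4] and [LV, §5]).

1. For $|S|\geq2$, $F(S)$ is a compact manifold with corners of dimension $n(|S|-1)-1$, with interior $C(S)$ and an $O(V)$-invariant collar. The group $\Sigma_S$ acts freely on it.
2. Insertion of infinitesimal configurations makes $F$ an operad in $O(V)$-spaces. For each stable tree $T$, composition embeds $F(T)$ as a closed face of codimension $|\mathrm{edge}(T)|$. As an operad of sets, $F$ is free on the $C(S)$ with $|S|\ge2$. Forgetting points extends the operad structure to $F^+$.
3. There is an $O(V)$-equivariant isomorphism of operads $WF\cong F$.
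4. There are weak equivalences of operads $D_V\leftarrow WD_V\to F$ and $D_V^+\leftarrow WD_V^+\to F^+$.

The maps to $F$ and $F^+$ in (4) insert a dilation by $1-t$ on each edge of length $t<1$, compose, and take centers; they are extended by continuity to $t=1$. Thus they are $O(V)$-equivariant. By Fact 4 in Appendix A, the operads $F$ and $WF^+$ are cofibrant.

**Definition 3.2.** Let $P$ be an operad in $G$-spaces and $E$ a $G$-space. The operad $P_E$ is generated by the collection $E\times_GP=(E\times P)/G$, subject to the relations
$$[\epsilon,x]\circ_s[\epsilon,y]=[\epsilon,x\circ_sy],\qquad[\epsilon,\mathrm{id}]=\mathrm{id}.\tag{1}$$
Thus a map $P_E\to O$ is a continuous family of operad maps $f_\epsilon:P\to O$, indexed by $\epsilon\in E$, with $f_{g\epsilon}(gx)=f_\epsilon(x)$.

**Lemma 3.3.** *Suppose that $P$, as an operad of sets, is free on a $G$-stable subcollection $P^\circ$. Then $P_E$, as an operad of sets, is free on $E\times_GP^\circ$. The space $P_E(S)$ has the final topology for the composition maps*
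$$\prod_{v\in\mathrm{vert}(T)}\big(E\times P(\mathrm{in}(v))\big)\to P_E(S),$$
*where $T$ runs over all $S$-trees.*

*Proof.* Ignoring continuity, a family $f_\epsilon$ as above is the same as a map of collections $E\times_GP^\circ\to O$. Give the free operad of sets on $E\times_GP^\circ$ the stated topology. Grafting is continuous because products of quotient maps are quotient maps. An operad map out of it is continuous exactly when it is continuous on $E\times P$. So this operad has the universal property of $P_E$. ∎

For $P=F$, this gives the descriptions of $\mathfrak M$ and $\overline{\mathcal M}_{V,G}$ in the introduction.

## 4. Homotopy pushouts of semidirect products

Recall from [SW] that $(P\rtimes G)(S)=P(S)\times G^S$. A homomorphism $\rho:G\to O(1)$ makes $G$ act on an operad $O$ by conjugation:
$$g\cdot x=\rho(g)\circ x\circ(\rho(g)^{-1},\dots,\rho(g)^{-1}).$$
A map $P\rtimes G\to O$ amounts to such a $\rho$ together with an equivariant operad map $P\to O$. The functor $-\rtimes G$ visibly preserves weak equivalences.

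**Lemma 4.1.** *If $G\to O$ is a cofibration of operads, then $O\sqcup_GI$ is a model of the homotopy pushout.*

*Proof.* Choose a cofibrant replacement $G'\to G$. Factor $G'\to O$ as a cofibration $G'\to O'$ followed by a weak equivalence. The initial operad $I$ is cofibrant, so the homotopy pushout is
$$O'\sqcup_{G'}I=(O'\sqcup_{G'}G)\sqcup_GI.$$
By Fact 5, $O'\to O'\sqcup_{G'}G$ is a weak equivalence. Hence $O'\sqcup_{G'}G\to O$ is a weak equivalence between cofibrant objects of the category of operads under $G$. The left Quillen functor $-\sqcup_GI$ preserves such equivalences. ∎

*Proof of Proposition 2.1.* Let $\widetilde P$ be the result of applying Definition 3.2 to $P$ and the space $EG$, using the trivial group. A map $\widetilde P\to O$ is then a continuous map from $EG$ to the space $\mathrm{Map}(P,O)$ of operad maps.

The group $G$ acts diagonally on $\widetilde P$, and the projection $\widetilde P\to P$ is equivariant. A contraction of $EG$ shows that this projection is a homotopy equivalence in each arity. We may therefore replace $P\rtimes G$ by $\widetilde P\rtimes G$.

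A map $\widetilde P\rtimes G\to O$ consists of a homomorphism $\rho:G\to O(1)$ and an equivariant map $EG\to\mathrm{Map}(P,O)$. Taking $\rho$ trivial gives
$$(\widetilde P\rtimes G)\sqcup_GI=P_{EG}.$$

By Lemma 4.1, it remains to show that $G\to\widetilde P\rtimes G$ is a cofibration. Let $O\to Q$ be a trivial fibration of operads under $G$. For each $r$, the map of operads
$$O^{D^r}\to O^{S^{r-1}}\times_{Q^{S^{r-1}}}Q^{D^r}$$
is a trivial fibration. Since $P$ is cofibrant, it follows that the equivariant map $\mathrm{Map}(P,O)\to\mathrm{Map}(P,Q)$ is a trivial Serre fibration. Equivariant maps from the free $G$-CW complex $EG$ lift through it cell by cell. This is the required lifting property. ∎

Applying the proposition to $F$ and $WF^+$, and using Fact 1(4), proves Theorem 1.1(1) and the first assertion of Theorem 1.5.

## 5. The relation to the wonderful compactifications

Fix $S$ with $k=|S|\ge2$, and let $E$ be $EG$ or a point. Put $X(S)=E\times_GF(S)$. For a stable tree $T$, let $\partial X(T)\subset X(T)$ be the subspace where at least one configuration lies in the boundary. The invariant collars make this inclusion a closed Hurewicz cofibration.

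Let $M_p\subset F_E(S)$ consist of the points whose tree has at least $p$ vertices. Thus $M_k$ is empty and $M_1=F_E(S)$.

**Lemma 5.1.** *The space $M_p$ is obtained from $M_{p+1}$ by attaching $X(T)$ along $\partial X(T)$, for each stable tree $T$ with $p$ vertices.*

*Proof.* On underlying sets this is Lemma 3.3. Give the $M_p$ the adjunction topologies, by descending induction on $p$. We must check that the attaching maps are continuous.

The space $\partial X(T)$ is a finite union of closed faces
$$E^{\mathrm{vert}(T)}\times_{G^{\mathrm{vert}(T)}}F(T'),\qquad T'/e=T.$$
Such a face maps continuously to $X(T')$, by using the same point of $E$ at both ends of $e$. By (1), the attaching map on this face is the composite with $X(T')\to M_{p+1}$. So it is continuous.

The resulting topology on $M_1$ is final for the maps from the $X(T)$. It therefore agrees with the topology of Lemma 3.3. ∎

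In particular $F_E(S)$ is Hausdorff, being built by attaching normal spaces along closed subspaces.

*Proof of Theorem 1.1(2).* Suppose that $G$ acts freely on $\mathbb S(V)$. Each $F(S)$ maps equivariantly to $\mathbb S(V)$, so $G^{\mathrm{vert}(T)}$ acts freely on $F(T)$. The map $EG\to\mathrm{pt}$ therefore induces fiber bundles with contractible fibers on both $X(T)$ and $\partial X(T)$. Lemma 5.1 and the gluing lemma show, by descending induction, that it induces a weak equivalence on each $M_p$.

If the action is not free, some subgroup $\mathbb Z/\ell$ of prime order fixes a point of $\mathbb S(V)$. Then $B\mathbb Z/\ell\to BG$ factors through $\mathfrak M(2)=EG\times_G\mathbb S(V)$. The ring $H^*(B\mathbb Z/\ell;\mathbb F_\ell)$ is a finitely generated module over $H^*(BG;\mathbb F_\ell)$ [Q, §2]. Hence $\mathfrak M(2)$ has mod $\ell$ cohomology in infinitely many degrees. On the other hand, $\overline{\mathcal M}_{V,G}(2)=\mathbb S(V)/G$ is a finite polyhedron. ∎

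**Proposition 5.2.** *The space $\overline{\mathcal M}_{V,G}(S)$ is the closure of $C(S)/G$ in $\prod_K\big(\mathbb S(V^K/V)/G\big)$.*

*Proof.* Consider a point of $F(S)$ with tree $T$ and decorations $x_v\in C(\mathrm{in}(v))$. Its $K$-coordinate is the ray through
$$K\to\mathrm{in}(v)\xrightarrow{x_v}V,$$
where $v$ is the highest vertex below all of $K$. The $G$-orbits of these coordinates depend only on $T$ and the orbits of the $x_v$.

The map $F(S)\to\overline{\mathcal M}_{V,G}(S)$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map. We thus obtain a continuous map from $\overline{\mathcal M}_{V,G}(S)$ onto the stated closure.

The $S$-coordinate determines the partition of $S$ by the inputs of the root, as well as the decoration of the root. Repeating this on each block recovers the whole decorated tree. So the map is injective, and by compactness it is a homeomorphism. ∎

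*Proof of Corollary 1.2.* The circle acts freely on the unit sphere of $V=\mathbb C^d$, and $\mathbb S(V^K/V)/S^1=\mathbb P(V^K/V)$. The closure in Proposition 5.2 is then the De Concini–Procesi model [DP] of the arrangement of diagonals. This is the space $T_{d,k}$ of [CGK], whose operad composition is grafting; see [DHSS, §§1–2]. Now apply Theorem 1.1. ∎

The same argument gives real and quaternionic versions, with $G=S^0$ acting on $\mathbb R^d$ and $G=S^3$ acting on $\mathbb H^d$.

## 6. The homology of the pushout

In this section $G$ is connected, $n\ge2$, and $E=EG$. The ring $A=H^*(BG)$ is polynomial on generators of even degree. In particular, $\chi\neq0$ forces $n$ to be even.

For a graded operad $\mathcal L$, we use the bar complex
$$\mathrm{Bar}(\mathcal L)(S)=\bigoplus_{T\text{ stable}}\mathcal L(T)\otimes\det(\mathrm{edge}(T)),$$
whose differential contracts one edge at a time. Let $\theta_{ab}:F(S)\to\mathbb S(V)$ be the direction from $a$ to $b$, and let $\omega_{ab}$ be the pullback of the orientation class.

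**Fact 2** ([Co], [GJ]).

1. The algebra $H^*(F(S))$ has dimension $k!$ and is generated by the $\omega_{ab}$. Up to rescaling degrees, these algebras, with their generators and cooperad structure, depend only on the parity of $n$.
2. A fiber of $\theta_{ab}$ has the homotopy type of the space of $k-2$ distinct points in twice-punctured $V$. Its cohomology has dimension $k!/2$ and is generated by the restrictions of the $\omega_{cd}$.
3. The operad $H_*(F)$ is Koszul: the homology of its bar complex is concentrated on binary trees.

**Fact 3** ([Ge, §3]). Filter $\overline{\mathcal M}_{0,k+1}$ by the number of components of a curve. In the cohomology spectral sequence, the part of $E_2$ coming from curves with $p$ components lies in total degree $2(k-1-p)$. It is isomorphic to $H^{2(k-1-p)}(\overline{\mathcal M}_{0,k+1})$.

**Definition 6.1.** If $\chi=0$, let $\mathcal L(S)=H_*(F(S))$. If $\chi\ne0$, let $\Omega(S)\subset H^*(F(S))$ be the unital subalgebra generated by the differences $\omega_{ab}-\omega_{cd}$, and let $\mathcal L(S)\subset H_*(F(S))$ be its annihilator. In both cases put
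$$\mathcal K(S)=H^*(X(S),\partial X(S)).$$

We identify $H^*(F(S),\partial F(S))$ with $H_*(F(S))$ by Poincaré–Lefschetz duality.

**Lemma 6.2.** *The action of $A$ makes $\mathcal K(S)$ a free $R$-module. Restriction to the fiber $F(S)$ of $X(S)\to BG$ induces an isomorphism $\mathcal K(S)/R_+\mathcal K(S)\cong\mathcal L(S)$.*

*Proof.* We use a bundle $N\to X(S)\to Y$ with $H^*(Y)=R$.

If $\chi=0$, take $Y=BG$ and $N=F(S)$. If $\chi\ne0$, fix distinct $a,b\in S$ and take $Y=EG\times_G\mathbb S(V)$, with projection induced by $\theta_{ab}$. Since $\theta_{ab}$ is $SO(V)$-equivariant, this is a bundle with structure group $SO(n-1)$. The Gysin sequence gives $H^*(Y)=R$. In both cases the structure group is connected, and $N$ is a compact connected oriented manifold with boundary $N\cap\partial F(S)$.

First, $H^*(X(S))\to H^*(N)$ is surjective. If $\chi=0$, the orientation class of $\mathbb S(V)$ has an equivariant lift, and so does every $\omega_{cd}$. If $\chi\ne0$, the difference of the two orientation classes of $\mathbb S(V)^2$ transgresses to $\chi-\chi=0$. So every element of $\Omega(S)$ lifts. Since $\omega_{ab}$ vanishes on $N$, Fact 2(2) shows that $\Omega(S)$ surjects onto $H^*(N)$. In either case, the Serre spectral sequence of $X(S)\to Y$ collapses.

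The spectral sequence of the pair has $E_2=R\otimes H^*(N,\partial N)$ and is a module over the preceding one. Suppose that $d_r$ is its first nonzero differential. By $R$-linearity, $d_r\xi\ne0$ for some $\xi\in H^i(N,\partial N)$. Duality provides $\alpha\in H^{\dim N-i+r-1}(N)$ with $\alpha\,d_r\xi\ne0$. But $d_r\alpha=0$, and $\alpha\xi=0$ for degree reasons. This contradicts the Leibniz rule.

Hence $\mathcal K(S)$ is free over $R$, with $\mathcal K(S)/R_+\mathcal K(S)\cong H^*(N,\partial N)$. This finishes the case $\chi=0$.

Suppose that $\chi\ne0$. Restriction to $N$ factors through $F(S)$. So $\mathcal K(S)/R_+\mathcal K(S)$ embeds in $H_*(F(S))$, with image of dimension $k!/2$. Integration over $F(S)$ is an $A$-linear map $\mathcal K(S)\to A$. It vanishes, because $\chi$ kills its source and $A$ is a domain. Applying this to products with lifts of elements of $\Omega(S)$ shows that the image lies in $\mathcal L(S)$. Finally, $\dim\Omega(S)\ge k!/2$, so $\dim\mathcal L(S)\le k!/2$. The image is therefore all of $\mathcal L(S)$. ∎

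Lemma 5.1 gives a spectral sequence, with finitely many columns indexed by the number $p$ of vertices,
$$E_1=\bigoplus_T\mathcal K(T)\ \Longrightarrow\ H^*(\mathfrak M(S)).$$
By the description of the attaching maps, the component $\mathcal K(T)\to\mathcal K(T/e)$ of $d_1$ is restriction along the diagonal $G^{\mathrm{vert}(T/e)}\to G^{\mathrm{vert}(T)}$, followed by an equivariant coboundary. It is therefore linear over the map
$$R^{\otimes\mathrm{vert}(T)}\to R^{\otimes\mathrm{vert}(T/e)}\tag{2}$$
which multiplies the factors at the two ends of $e$.

For the trivial group, this $E_1$-page is $\mathrm{Bar}(H_*(F))(S)$. Indeed, an orientation of $F(S)$ and an ordering of $\mathrm{edge}(T)$ orient the face $F(T)$, and duality turns coboundaries into the maps induced by inclusions of faces. A class of homological degree $(n-1)r$ on a tree with $p$ vertices has total cohomological degree
$$n(k-1)-p-(n-1)r.\tag{3}$$

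A point of $EG$ determines a filtered map $F(S)\to\mathfrak M(S)$. By Lemma 6.2, the induced map of $E_1$-pages has image $\mathrm{Bar}(\mathcal L)(S)$. This is consequently a subcomplex, which we grade by (3).

**Lemma 6.3.** *The cohomology of $\mathrm{Bar}(\mathcal L)(S)$ is $\mathcal H(k)$. It is concentrated on binary trees if $\chi=0$, and in even total degrees if $\chi\ne0$.*

*Proof.* If $\chi=0$, the concentration is Fact 2(3). The spectral sequence for the trivial group then collapses at $E_2$, which identifies the cohomology with $H^*(F(S))$.

Let $\chi\ne0$. By Fact 2(1) and Definition 6.1, the complex bigraded by $(p,r)$ does not depend on $G$ or on the even number $n$. So we may compute it for $G=S^1$ and $V=\mathbb C$. There $R=\mathbb Q$, and the complex is the whole $E_1$-page. By Section 5 this is the $E_1$-page of Fact 3. Its cohomology lies where $r=p$, and there it equals $H^{2(k-1-p)}(\overline{\mathcal M}_{0,k+1})$. For general even $n$, formula (3) puts this group in degree $n(k-1-p)$. ∎

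*Proof of Theorem 1.3.* Filter $\mathcal K(T)$ by the submodules
$$\big(R^{\otimes\mathrm{vert}(T)}\big)^{\ge s}\cdot\mathcal K(T).$$
This filtration is finite in each degree and is preserved by $d_1$. By Lemma 6.2,
$$\mathrm{gr}\,E_1=\bigoplus_TR^{\otimes\mathrm{vert}(T)}\otimes\mathcal L(T)\otimes\det(\mathrm{edge}(T)).$$
The differential contracts an edge using (2) and the composition of $\mathcal L$.

We split this complex by changing basis. For $b\in R$, write $b^{(v)}$ for $b$ placed in the factor indexed by $v$. For an internal edge $e$ from $v$ down to $w$ and $b\in R_+$, put $\delta_e(b)=b^{(v)}-b^{(w)}$. Removing top vertices one at a time gives
$$R^{\otimes\mathrm{vert}(T)}=\bigoplus_{\Phi\subset\mathrm{edge}(T)}R^{(\mathrm{root})}\prod_{e\in\Phi}\delta_e(R_+),$$
where the summand indexed by $\Phi$ is a copy of $R\otimes R_+^{\otimes\Phi}$. The map (2) kills this summand if $e\in\Phi$. Otherwise it carries it identically to the corresponding summand for $T/e$.

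Group the pairs $(T,\Phi)$ according to the tree $T_0$ obtained by contracting all internal edges outside $\Phi$. We get an isomorphism of complexes
$$\mathrm{gr}\,E_1\cong\bigoplus_{T_0}R\otimes R_+^{\otimes\mathrm{edge}(T_0)}\otimes\bigotimes_{v\in\mathrm{vert}(T_0)}\mathrm{Bar}(\mathcal L)(\mathrm{in}(v)).$$
By Lemma 6.3, its cohomology is the right side of the formula in the theorem.

Every remaining differential, both in passing from $\mathrm{gr}\,E_1$ to $E_2$ and on later pages, lowers $p$ and raises total degree by one. If $\chi=0$, all surviving classes have $p=k-1$. If $\chi\ne0$, they all have even total degree. In either case the remaining differentials vanish. ∎

*Proof of Theorem 1.4.* Here $\chi=0$, so the $E^2$-page of the dual spectral sequence is concentrated on binary trees. Thus $H_*(\mathfrak M(S))$ is the cokernel of $d^1$ from column $k-2$ to column $k-1$. The latter column is the free operad on $H_*(X(2))$, evaluated at $S$. Each tree in the former has one ternary vertex and is otherwise binary. So $H_*(\mathfrak M)$ is generated by $H_*(X(2))$, and its relations are generated by
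$$d^1H_*(X(3),\partial X(3)).$$

Choose an oriented line $L\subset V$ and put $H=SO(L^\perp)$. Then
$$X(2)=BH,\qquad H^*(BH)=\mathbb Q[p_1,\dots,p_{m-1},\hbar],$$
where $\hbar$ is the Euler class of $L^\perp$. The transposition acts by the antipodal map of $\mathbb S(V)$, which reverses the orientation of this bundle. So it fixes the $p_i$ and negates $\hbar$.

Let $F_L\subset F$ be the Fulton–MacPherson operad of $L$. We claim that
$$BH\times(F_L(3),\partial F_L(3))\to(X(3),\partial X(3))$$
is surjective on homology. Let $\mathbb T$ be a maximal torus of $H$. It is also maximal in $G$, and its fixed set in $F(3)$ is $F_L(3)$. Consider the restrictions
$$H^*_G(F(3),\partial F(3))\to H^*_{\mathbb T}(F(3),\partial F(3))\to H^*_{\mathbb T}(F_L(3),\partial F_L(3)).$$
The first is the inclusion of the Weyl invariants. The kernel of the second is a torsion $H^*(B\mathbb T)$-module, by the localization theorem. Its source is free, by Lemma 6.2 applied to $\mathbb T$. So the composite is injective. It factors through $H^*_H(F_L(3),\partial F_L(3))$, which proves the claim.

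The space $F_L(3)$ consists of six intervals, permuted transitively by $\Sigma_3$. Each joins the two bracketings of an ordered triple. The relations are therefore generated by
$$\sum\beta'\circ_1\beta''=\sum\beta'\circ_2\beta'',$$
where $\beta\in H_*(BH)$ has coproduct $\sum\beta'\otimes\beta''$.

Let $\{\mu_z\}$ be the basis of $H_*(BH)$ dual to the monomials $z$, and set $a\star_\hbar b=\sum_z\mu_z(a,b)z$. The relation for $\beta=\mu_z$ is the coefficient of $z$ in the associative law. The action of the transposition is the stated symmetry. ∎

## 7. Trivializing in the presence of a unit

Put $P=WF^+$. We recall its description [BV, BM2]. A point is represented by a tree whose vertices have either at least two inputs or none. Vertices of the first kind are decorated by $F$, and those of the second kind are called *corks*. Internal edges have lengths in $[0,1]$.

An edge of length zero may be contracted. For the edge below a cork, this forgets a point of a configuration. A vertex left with one input is erased, and the merged edge receives the larger of the two lengths, or no length if it is external. Every point has a unique *reduced* representative, in which all lengths are positive. Composition grafts along an edge of length one. Thus, as an operad of sets, $P$ is free on the nontrivial reduced trees with no edge of length one.

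Let $P_j(S)$ be the compact Hausdorff subspace of reduced trees with at most $j$ corks. The space $P(S)$ is the colimit of these subspaces. Let $J$ be a set of $j$ elements. If $|S|+j\ge2$, putting corks on the leaves in $J$ gives a map
$$WF(S\sqcup J)\times[0,1]^J\to P_j(S).\tag{4}$$
It sends points with a zero coordinate into $P_{j-1}(S)$. It identifies the remaining points, modulo $\Sigma_J$, with $P_j(S)\setminus P_{j-1}(S)$. The only reduced trees with $|S|+j<2$ are the identity and the lone cork $u$.

By Lemma 3.3, a point of $\mathfrak U=P_{EG}$ is a reduced tree cut into *pieces* along its edges of length one. Each piece carries a point of $EG$ and is taken modulo its own copy of $G$. Call the resulting point of $BG$ the *label* of the piece. Using Fact 1(3), we identify $\mathfrak M$ with $(WF)_{EG}$, which has the same description without corks.

For each leaf $c$, let $\psi_c:\mathfrak M(S\sqcup J)\to BG$ record the label of the piece containing $c$. This map is continuous by Lemma 3.3.

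**Definition 7.1.** For $j\geq1$ and $|S|+j\ge2$, let
$$Z\subset\mathfrak M(S\sqcup J)\times(BG\times[0,1])^J$$
consist of the tuples $(q,(b_c,t_c)_{c\in J})$ such that $b_c=\psi_c(q)$ whenever $t_c<1$. Let $Z^0\subset Z$ be the subspace where some $t_c$ vanishes.

The elements of $J$ are the extra marked points of the introduction, and the $t_c$ are their weights. At weight zero a point is forgotten. At weight one it acquires an independent label in $BG$.

The symmetric groups act freely on the collection $EG\times_GC$, because they act freely on $C$ and $G$ acts freely on $EG$. They therefore act freely on $\mathfrak M$, the free operad of sets on this collection. So $Z\to Z/\Sigma_J$ is a covering map.

**Proposition 7.2.** *Let $\mathfrak U_j(S)$ consist of the points with at most $j$ corks. Then $\mathfrak U(S)=\operatorname{colim}_j\mathfrak U_j(S)$, with $\mathfrak U_0(S)=\mathfrak M(S)$ and $\mathfrak U_1(\emptyset)=BG$. In all other cases,*
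$$\mathfrak U_j(S)=\mathfrak U_{j-1}(S)\cup_{Z^0/\Sigma_J}Z/\Sigma_J.$$

*Proof.* Define $\phi:Z\to\mathfrak U_j(S)$ as follows. If $t_c<1$, put a cork at distance $t_c$ on the leaf $c$, within the piece containing that leaf. If $t_c=1$, compose at $c$ with $b_c\in BG=EG\times_G\{u\}$. When $t_c=1$ and $b_c=\psi_c(q)$, the two recipes agree by (1).

The map $\phi$ sends $Z^0$ into $\mathfrak U_{j-1}(S)$. Given a point with exactly $j$ corks, remove the corks and record their distances and the labels of their pieces. This inverts the map
$$(Z\setminus Z^0)/\Sigma_J\to\mathfrak U_j(S)\setminus\mathfrak U_{j-1}(S).$$
So the pushout formula holds on underlying sets.

Give $\mathfrak U_j(S)$ the final topology for the composition maps
$$\prod_v\big(EG\times P_{j_v}(\mathrm{in}(v))\big)\to\mathfrak U_j(S),\qquad\sum_vj_v\le j.\tag{5}$$
By Lemma 3.3, $\mathfrak U(S)$ is the colimit of these spaces, and the initial stages are as stated.

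For $K\subset J$, let $Z_K\subset Z$ be defined by $t_c=1$ for $c\in K$ and $b_c=\psi_c(q)$ for $c\notin K$. These finitely many closed sets cover $Z$. Each $Z_K$ is a quotient of the disjoint union, over stable $(S\sqcup J)$-trees, of the spaces
$$\prod_v\big(EG\times WF(\mathrm{in}(v))\big)\times EG^K\times[0,1]^{J\setminus K}.\tag{6}$$
On (6), the map $\phi$ factors continuously through one of the maps (5), by way of (4). On the closed subset $t_c=0$, it factors through one with $\sum j_v\le j-1$. Hence $\phi$ and its restriction $Z^0\to\mathfrak U_{j-1}(S)$ are continuous.

Conversely, each nonempty factor $P_{j_v}(\mathrm{in}(v))$ in (5) is $\{\mathrm{id}\}$, or $\{u\}$, or a quotient of the disjoint union of $P_{j_v-1}(\mathrm{in}(v))$ and the source of (4). So the source of (5) is a quotient of a disjoint union of spaces of two kinds. Those of the first kind map continuously to $\mathfrak U_{j-1}(S)$. Those of the second kind become spaces (6) once identity vertices are discarded. Thus $\mathfrak U_j(S)$ has the pushout topology. ∎

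Let $\overline B\simeq\Sigma^\infty BG$ be the fiber of the map $\Sigma^\infty_+BG\to\Sigma^\infty_+\mathrm{pt}$. Identify $Y=\mathfrak M(S\sqcup J)\times BG^J$ with the subspace of $Z$ where every weight is one.

**Lemma 7.3.** *The inclusion $Z^0\subset Z$ is a $\Sigma_J$-equivariant Hurewicz cofibration, and the $\Sigma_J$-equivariant composite*
$$\Sigma^\infty_+\mathfrak M(S\sqcup J)\wedge\overline B^{\wedge J}\to\Sigma^\infty_+Y\to\Sigma^\infty_+Z\to\Sigma^\infty(Z/Z^0)$$
*is an equivalence of underlying spectra.*

*Proof.* Put $U_c=\{t_c<1\}\subset Z$ and $\tau=\min_ct_c$. The homotopy
$$t_c\mapsto\frac{t_c-s\tau}{1-s\tau},\qquad0\le s\le1,$$
is an equivariant strong deformation retraction of $\bigcup_cU_c=\{\tau<1\}$ onto $Z^0=\{\tau=0\}$. This proves the first assertion.

Take homology with coefficients in any field. Let $\pi_c:Y\to Y$ replace $b_c$ by $\psi_c(q)$. These maps are commuting idempotents, so $H_*(Y)$ is the direct sum of their joint eigenspaces. The map $\pi_c$ is the projection forgetting $b_c$, followed by a section. Hence the joint kernel is
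$$H_*(\mathfrak M(S\sqcup J))\otimes\widetilde H_*(BG)^{\otimes J}.$$

Forgetting the weights is a homotopy equivalence $Z\to Y$. For each $K\subset J$, it restricts to a homotopy equivalence from $\bigcap_{c\in K}U_c$ to the image of $\prod_{c\in K}\pi_c$. To see this, slide the weights in $K$ to zero and the others to one. So the homology of this intersection embeds in $H_*(Y)$ as the sum of the eigenspaces on which every $\pi_c$ with $c\in K$ is the identity.

Now apply Mayer–Vietoris inductively to unions of these open sets. All the subspaces involved are sums of joint eigenspaces, so the homology of each union embeds as the corresponding sum. In particular $H_*(Z^0)$ embeds as the sum of all eigenspaces other than the joint kernel. The joint kernel therefore maps isomorphically to $H_*(Z,Z^0)$.

The composite in the statement is thus a map of connective spectra which is a homology isomorphism over every field. It is an equivalence. ∎

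*Proof of Theorem 1.5.* The first assertion was proved in Section 4. For the splitting, take $|S|=k$ and write $\mathcal W_j$ for the $j$th summand in the theorem.

Suppose that $j\ge1$ and $k+j\ge2$. Taking homotopy orbits in Lemma 7.3 and composing with $\phi$ gives a map
$$\mathcal W_j\to\Sigma^\infty_+(Z/\Sigma_J)\to\Sigma^\infty_+\mathfrak U_j(S).$$
Since $\Sigma_J$ acts freely on $Z$, Lemma 7.3 and Proposition 7.2 show that the further composite to $\Sigma^\infty(\mathfrak U_j(S)/\mathfrak U_{j-1}(S))$ is an equivalence. Hence
$$\Sigma^\infty_+\mathfrak U_{j-1}(S)\vee \mathcal W_j\to\Sigma^\infty_+\mathfrak U_j(S)$$
is an equivalence.

For $k\ge1$, the induction begins with $\Sigma^\infty_+\mathfrak U_0(S)=\mathcal W_0$. For $k=0$, it begins with $\Sigma^\infty_+\mathfrak U_1(\emptyset)=\Sigma^\infty_+BG\simeq \mathcal W_0\vee \mathcal W_1$. The filtration is by closed cofibrations, so passing to the colimit completes the proof. ∎

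## Appendix A. Model category background

Operads have one color and may have nullary operations. We use the model structure of [BM1], in which weak equivalences and fibrations are the aritywise weak homotopy equivalences and Serre fibrations. A *model* of a homotopy pushout is an operad joined to it by a zigzag of weak equivalences.

A pointed collection is a collection with a distinguished unary element. Cofibrant operads are cofibrant as pointed collections. So are $G$, $F$ and $F^+$, whose spaces are compact manifolds with corners carrying free symmetric group actions.

**Fact 4** ([BV, BM2]). If $P$ is cofibrant as a pointed collection, then its Boardman–Vogt resolution $WP$ is a cofibrant operad, and the natural map $WP\to P$ is a weak equivalence.

**Fact 5** ([Sp, §3], in the form used in [DC, §6]; compare [HRY, Theorem 3.1.10]). Let $O\leftarrow P\to Q$ be a diagram of operads which are cofibrant as pointed collections. If $P\to O$ is a cofibration of operads and $P\to Q$ is a weak equivalence, then $O\to O\sqcup_PQ$ is a weak equivalence.

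## Appendix B. Trees

An *$S$-tree* is a finite rooted non-planar tree with leaves labeled bijectively by $S$, drawn with the root at the bottom. Leaves are not vertices. We write $\mathrm{vert}(T)$ for the set of vertices, $\mathrm{edge}(T)$ for the set of edges joining two vertices, and $\mathrm{in}(v)$ for the set of inputs of $v$. Contracting $e\in\mathrm{edge}(T)$ gives the tree $T/e$.

A tree is *stable* if every vertex has at least two inputs, and *binary* if every vertex has exactly two. Sums over trees run over isomorphism classes. For a collection $P$ of spaces, $P(T)$ denotes $\prod_vP(\mathrm{in}(v))$. For a collection of graded vector spaces, the product is replaced by the tensor product.
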